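\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Theorem \ref{main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ncl}[1]{\langle\langle #1 \rangle\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{$SU(2)$-simple knots from four trivial tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zentner found infinitely many knots which are not 2-bridge, but whose meridian-traceless $SU(2)$ representations are all binary dihedral. His proof passes through the representations of their branched double covers. We give a direct proof of his theorem. Each of these knots is a union of four trivial tangles, and the meridians of a trivial tangle are mapped into a plane of imaginary quaternions. The four planes coincide unless the representation is cyclic. The argument also covers the 2-component links of the family, and the mutation ambiguity in the original statement turns out to be absent.
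\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of Zentner's paper \cite{Z}, which concerns the following notion.

\begin{definition}
A link $L$ in $S^3$ is $SU(2)$-simple if every representation $\pi_1(S^3 \setminus L) \to SU(2)$ which sends all meridians to traceless elements is binary dihedral.
\end{definition}

The obvious examples are the 2-bridge links. To find others, Zentner started from Motegi's manifolds $Y(T(p,q),T(r,s))$, see \cite{Motegi}. These consist of two torus knot exteriors, with the meridian of each glued to the Seifert fibre of the other. The next statement contains \cite[Theorem 4.14]{Z}.

\begin{maintheorem}
The manifold $Y(T(p,q),T(r,s))$ has an involution with quotient $S^3$, which makes it the branched double cover of a link $L=L(T(p,q),T(r,s))$. This link does not depend on the choice of equivariant gluing map. It is a knot if $pqrs-1$ is odd, and has two components otherwise. It is always $SU(2)$-simple, and it is not a 2-bridge link if both torus knots are non-trivial.
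\end{maintheorem}

In \cite{Z} the link is determined up to mutation, and $SU(2)$-simplicity is proved for knots. The proof there has two stages. The first is Motegi's theorem that the branched double cover has only abelian $SU(2)$ representations. The shortest proof of this known to us is that of Sivek and Zentner \cite[Lemmas 2.1 and 2.2]{SZ}. The second stage carries the information down to the knot. It uses the homology of the cover, the $\pi$-orbifold group, the obstruction to lifting from $SO(3)$ to $SU(2)$, and the abelian subgroups of $SO(3)$. The correspondence of Nagasato and Yamaguchi \cite{NY} offers another way to make this transfer.

Our proof needs neither stage. Both are replaced by Proposition \ref{criterion}, a short argument with four unit vectors in $\R^3$ which takes place in the link complement. Its hypotheses can be read off from the construction of $L$, because the same four trivial tangles also show that the quotient is $S^3$. The construction comes from one formula for a neighborhood of the torus knot, and no homology computation is required.

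The main ingredients have earlier sources. The quotient construction is due to Montesinos \cite{Montesinos}, and the splitting of each side into two rational tangles appears in \cite[Section 6]{Z}, where it is used to draw diagrams. That four traceless elements with product $1$ are coplanar underlies the pillowcase of Lin \cite[Lemma 2.1]{Lin} and of Hedden, Herald and Kirk \cite[Proposition 3.1]{HHK}. Traceless representations have been studied tangle by tangle in \cite{FKP,Chen,Smith}. The two cases in our proof are the counterparts, in the quotient, of the two cases in \cite[Lemma 2.2]{SZ}. To exclude 2-bridge links we follow the idea of \cite[Lemma 4.12]{Z}.

\section{Meridian-traceless representations of tangles}

We regard $SU(2)$ as the unit quaternions. The traceless elements are then the unit vectors in the space $\R^3$ of imaginary quaternions. For two of these we have
\[
u^{-1}=-u, \qquad uv=-\langle u,v\rangle+u\times v,
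\]
and conjugation by $u$ is the half-turn of $\R^3$ about $u$.

A representation is \emph{binary dihedral} if its image is conjugate into the group $\{e^{\theta\mathbf{i}}\}\cup\{e^{\theta\mathbf{i}}\mathbf{j}\}$, the preimage of $O(2)\subseteq SO(3)$. By a plane we mean a 2-dimensional linear subspace. Every plane in $\R^3$ is conjugate to the span of $\mathbf{j}$ and $\mathbf{k}$. So a representation is binary dihedral as soon as it maps a set of generators into a plane.

A \emph{tangle} $X$ is a 3-ball with two disjoint properly embedded arcs, its strands. We write $G(X)$ for the fundamental group of the complement of the strands. A \emph{meridian} of $X$ is an element of $G(X)$ which is freely homotopic to a small circle around a strand, with either orientation. A tangle is \emph{trivial} if it is homeomorphic as a pair to $(D^2,\{\text{two points}\})\times[0,1]$. There is no condition on the boundary, so rational tangles are trivial in this sense.

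\section{Binary dihedral representations and trivial tangles}

Suppose that a sphere $S$ cuts $(S^3,L)$ into two tangles $\tau_0$ and $\tau_1$. Let $c_0,c_1\subseteq S\setminus L$ be two circles which cross in two points and divide $S$ into four bigons, each containing one point of $L$.

\begin{prop}\label{criterion}
Assume that for $j=0$ and for $j=1$
\begin{itemize}
\item[(a)] the circle $c_j$ bounds a disc which cuts $\tau_j$ into two trivial tangles, and
\item[(b)] the group $G(\tau_j)/\ncl{c_{1-j}}$ is generated by any one meridian.
\end{itemize}
Then $L$ is $SU(2)$-simple.
\end{prop}

The only property of trivial tangles that we need is the following.

\begin{lemma}\label{plane}
If $X$ is a trivial tangle and $\rho\colon G(X)\to SU(2)$ sends the meridians to traceless elements, then it sends all of them into one plane.
\end{lemma}

\begin{proof}[Proof of the Lemma]
The group $G(X)$ is generated by two meridians, one for each strand. Choose a plane containing their images. The half-turns about these two vectors preserve the plane, so it is invariant under conjugation by $\rho(G(X))$. Every meridian is conjugate to one of the two generators or to its inverse.
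\end{proof}

\begin{proof}[Proof of the Proposition]
Take a point of $c_0\cap c_1$ as base point. Number the bigons cyclically as $Q_k$ with $k\in\Z/4$, and let $m_k$ be the boundary loop of $Q_k$, oriented so that
\[
m_1m_2m_3m_4=1 .
\]
The loop $m_km_{k+1}$ bounds the hemisphere $Q_k\cup Q_{k+1}$. Up to orientation it is therefore $c_0$ or $c_1$, according to the parity of $k$. Each hemisphere lies in one of the four trivial tangles given by (a), which we call $X_k$. Thus $m_k$ and $m_{k+1}$ are meridians of $X_k$. By van Kampen's theorem, the meridians of $X_1,\dots,X_4$ generate $\pi_1(S^3\setminus L)$.

Let $\rho$ be a representation with traceless meridians, and put $v_k=\rho(m_k)$.

Suppose first that $v_k$ and $v_{k+1}$ are linearly independent for every $k$. The relation above gives $v_1v_2=v_4v_3$, and so
\[
v_1\times v_2=v_4\times v_3\neq 0 .
\]
Hence all four vectors lie in one plane $P$. The plane which Lemma \ref{plane} provides for $X_k$ contains $v_k$ and $v_{k+1}$, so it equals $P$. Therefore $\rho$ maps a set of generators into $P$, and is binary dihedral.

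Suppose now that $v_k=\pm v_{k+1}$ for some $k$. Then one of the two circles, say $c_1$, is mapped to $\pm1$. By (b), the image of $G(\tau_0)$ lies in $\{\pm1,\pm v_1\}$. In particular all the $v_k$ equal $\pm v_1$, so $c_0$ is mapped to $\pm1$ as well. By (b) again, the image of $G(\tau_1)$ lies in $\{\pm1,\pm v_1\}$. Hence all generators are mapped to $\pm v_1$, and $\rho$ is binary dihedral.
\end{proof}

\section{Strongly invertible torus knots}

We call $(\lambda,\zeta)\mapsto(\bar\lambda,\bar\zeta)$ the \emph{standard involution} of $S^1\times D^2\subseteq\C^2$. Its quotient is the cylinder $\{\operatorname{Im}\lambda\geq0\}\times D^2$ with each end folded along its real diameter. This is a trivial tangle whose strands are the two folds. The complement of the strands deformation retracts onto the union of the punctured boundary sphere and the disc $\{i\}\times D^2$.

On the boundary sphere, let $\mu$ be the image of $\{\pm i\}\times S^1$ and let $f$ be the image of $S^1\times\{\pm i\}$. The four circles upstairs cut the torus into four squares, centred at the fixed points $(\pm1,\pm1)$. So $\mu$ and $f$ cross in two points and cut the sphere into four bigons, each containing one branch point.

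Write $[z,w]\in S^3$ for the unit vector in the direction of $(z,w)\in\C^2\setminus\{0\}$. The map $\sigma[z,w]=[\bar z,\bar w]$ is the half-turn about the great circle $A=S^3\cap\R^2$. Its quotient is $S^3$, and the image of $A$ is the unknot. The torus $F=\{\abs z=\abs w\}$ bounds the two solid tori
\[
V^+=\{\abs z\geq\abs w\},\qquad V^-=\{\abs z\leq\abs w\},
\]
and $\sigma$ acts on each of them as the standard involution.

Let $p$ and $q$ be coprime integers. The oriented torus knot $K=T(p,q)$ is the orbit of $[1,1]$ under the circle action $\lambda\cdot[z,w]=[\lambda^pz,\lambda^qw]$, whose orbits are the Seifert fibres. Choose integers $a,b$ with $pb-qa=\pm1$, and define
\[
h\colon S^1\times D^2\to S^3,\qquad h(\lambda,x+iy)=[\lambda^pe^{x+iay},\,\lambda^qe^{iby}] .
\]
This is an embedding, since $\abs{z/w}$ determines $x$, and the arguments of $z$ and $w$ determine $\lambda$ and $y$. Its image $N$ is a tubular neighborhood of $K$. From the formula we see that $h$ carries the standard involution to $\sigma$, that it sends the circles $S^1\times\{\zeta\}$ to Seifert fibres, and that $h^{-1}(F)=\{x=0\}$. Replacing $(a,b)$ by $(-a,-b)$ if necessary, we arrange that the circles $\{\lambda\}\times S^1$ go to positively oriented meridians of $K$.

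Let $Y(K)$ be the closure of $S^3\setminus N$, and let $\tau=Y(K)/\sigma$. The strands of $\tau$ are the images of the two arcs of $A\cap Y(K)$. Using $h$, we regard $\mu$ and $f$ as circles on $\partial\tau$.

\begin{lemma}\label{tangle}
The quotient $\tau$ is a tangle with the following properties.
\begin{itemize}
\item[(i)] The circle $f$ bounds a disc which cuts $\tau$ into two trivial tangles.
\item[(ii)] The group $G(\tau)/\ncl{\mu}$ is generated by any one meridian.
\item[(iii)] The two ends of a strand are separated by $\mu$. They are separated by $f$ if and only if $pq$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The annulus $F\cap Y(K)$ cuts $Y(K)$ into the pieces $V^\pm\cap Y(K)$. Each piece is the solid torus $V^\pm$ with a groove cut into its boundary, and is equivariantly homeomorphic to $V^\pm$. Explicitly, one multiplies $z$ by $\exp(\pm\sqrt{1-y^2})$ at the points of $V^\pm$ which have the same arguments as some $h(\lambda,iy)$, and leaves the other points fixed. So both pieces descend to trivial tangles. The involution acts on the annulus as a half-turn with two fixed points, so the annulus descends to a disc with boundary $f$. As a union of two balls along a disc, $\tau$ is a ball.

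(ii) Gluing $N/\sigma$ back to $\tau$ gives the unknot in $S^3$. Up to homotopy, this attaches a disc along $\mu$ to the complement of the strands. Hence $G(\tau)/\ncl{\mu}$ is the group of the unknot.

(iii) The circle $A$ meets $N$ in two arcs, which lie in the discs $\lambda=1$ and $\lambda=-1$. Each strand runs from one of these arcs to the other, so $\mu$ separates its ends. Next, $A$ crosses $F$ at the four points $[\pm1,\pm1]$, of which $[1,1]$ and $[(-1)^p,(-1)^q]$ lie in $N$. If $pq$ is odd these two are opposite on $A$, and each strand crosses $F$ once. If $pq$ is even they are adjacent, so one strand misses $F$ and the other crosses it twice.
\end{proof}

We apply this to $K_0=T(p,q)$ and $K_1=T(r,s)$, and mark the resulting objects with the indices $0$ and $1$.

\begin{definition}
Let $\phi\colon\partial Y(K_0)\to\partial Y(K_1)$ be given by $\phi(h_0(\lambda,\zeta))=h_1(\zeta,\lambda)$. We put
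\[
Y=Y(T(p,q),T(r,s))=Y(K_0)\cup_\phi Y(K_1).
\]
An equivariant gluing map is any homeomorphism between the two tori which intertwines the involutions and induces $\pm\phi_*$ on first homology.
\end{definition}

The map $\phi$ exchanges oriented meridians and Seifert fibres, so $Y$ is the manifold of \cite[Definition 4.7]{Z}.

\begin{prop}\label{cover}
The two involutions combine to an involution of $Y$ with quotient $S^3$. Its branch set $L$ is a knot if $pqrs$ is even, and a 2-component link if $pqrs$ is odd. Every equivariant gluing map gives the same link.
\end{prop}

\begin{proof}
Exchanging $\lambda$ and $\zeta$ commutes with complex conjugation, so the involutions combine. The quotient $\tau_0\cup\tau_1$ is a union of two balls along their boundaries, hence is $S^3$. On the common sphere we have the two circles
\begin{equation}\label{circles}
c_0:=f_0=\mu_1,\qquad c_1:=f_1=\mu_0 .
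\end{equation}

The strands of each $\tau_j$ divide the four branch points into two pairs. The link has two components if the two pairings agree, and one otherwise. A pairing is determined by which of $c_0$ and $c_1$ separate the points of a pair. By Lemma \ref{tangle}(iii), the pairings agree exactly when $pq$ and $rs$ are both odd.

For the last claim we use a standard fact about the sphere with four marked points, see \cite[Proposition 2.7 and its proof]{FM}: a mapping class whose lift to the torus acts as $\pm1$ on first homology is induced by one of the four maps $(\lambda,\zeta)\mapsto(\pm\lambda,\pm\zeta)$. So, in the quotient and up to isotopy, any equivariant gluing map differs from $\phi$ by one of these maps, and changes $L$ at most by a mutation. Now $(\lambda,\zeta)\mapsto(-\lambda,\zeta)$ extends over $\tau_0$, because it is the restriction of the action of $-1\in S^1$ on $Y(K_0)$, which commutes with $\sigma$. In the same way $(\lambda,\zeta)\mapsto(\lambda,-\zeta)$ extends over $\tau_1$. Both extensions preserve the orientation and the union of the strands, so the link is unchanged.
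\end{proof}

\begin{lemma}\label{bridge}
If $K_0$ and $K_1$ are non-trivial, then $L$ is not a 2-bridge link.
\end{lemma}

\begin{proof}
A 2-bridge link is a union of two trivial tangles. Its branched double cover is a union of two solid tori along their boundaries, and has cyclic fundamental group. We show that $\pi_1(Y)$ contains $\Z^2$.

We have $\pi_1(Y(K_0))=\langle\alpha,\beta\mid\alpha^p=\beta^q\rangle$ with $\abs p,\abs q\geq2$. The Seifert fibre $\alpha^p$ has infinite order, as the homomorphism $\alpha\mapsto q$, $\beta\mapsto p$ to $\Z$ shows. The quotient by the fibre is $\Z/p*\Z/q$, and the meridian of $K_0$ normally generates it. The meridian is therefore not conjugate into a factor, and so has infinite order in this free product \cite[I.1.3]{Serre}. Hence the group $\Z^2$ of the gluing torus injects into $\pi_1(Y(K_0))$, and likewise into $\pi_1(Y(K_1))$. It then injects into their amalgamated product \cite[I.1.2]{Serre}, which is $\pi_1(Y)$.
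\end{proof}

Together with Proposition \ref{criterion} this gives the theorem.

\begin{theorem}\label{main}
The manifold $Y(T(p,q),T(r,s))$ has an involution with quotient $S^3$, which makes it the branched double cover of a link $L=L(T(p,q),T(r,s))$. This link does not depend on the choice of equivariant gluing map. It is a knot if $pqrs-1$ is odd, and has two components otherwise. It is always $SU(2)$-simple, and it is not a 2-bridge link if both torus knots are non-trivial.
\end{theorem}

\begin{proof}
For the circles \eqref{circles}, parts (i) and (ii) of Lemma \ref{tangle} are the hypotheses (a) and (b) of Proposition \ref{criterion}. So $L$ is $SU(2)$-simple. The other claims are Proposition \ref{cover} and Lemma \ref{bridge}.
\end{proof}

\section{Discussion, Perspectives}

The proof of Proposition \ref{criterion} makes little use of the dimension of $\R^3$.

\begin{remark}
Let $L$ be as in Theorem \ref{main}, and let $\rho\colon\pi_1(S^3\setminus L)\to O(n)$, $n\geq2$, send every meridian to a reflection in a hyperplane. Then the image of $\rho$ is conjugate into $O(2)$. In particular, for $n\geq4$ the link group has no surjection onto the symmetric group $S_n$ which sends meridians to transpositions.
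\end{remark}

To see this, assign to each meridian the normal line of its hyperplane. A reflection preserves every plane containing its normal line, so Lemma \ref{plane} holds for these lines. If the lines of $m_k$ and $m_{k+1}$ agree for some $k$, then $\rho(m_km_{k+1})=1$, and two applications of (b) show that the image has order two. Otherwise $\rho(m_1m_2)=\rho(m_4m_3)$ is a non-trivial rotation of a single plane, which contains all four lines. As before, this plane contains the lines of all the generators.

Not every $SU(2)$-simple knot belongs to the family treated here. Cornwell's example $8_{18}$ has a hyperbolic branched double cover, see \cite{Cornwell} and \cite[Section 10]{Z}.

\begin{question}
Can the $SU(2)$-simplicity of $8_{18}$ also be explained by a decomposition into trivial tangles whose planes are forced to agree?
\end{question}

\begin{thebibliography}{99}

\bibitem{Chen} H. Chen, {\em Trace-free $SL(2,\C)$-representations of arborescent links}, arXiv:1707.03005.

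\bibitem{Cornwell} C. Cornwell, {\em Character varieties of knot complements and branched double-covers via the cord ring}, arXiv:1509.04962.

\bibitem{FM} B. Farb, D. Margalit, {\em A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press (2012).

\bibitem{FKP} Y. Fukumoto, P. Kirk, J. Pinz\'on-Caicedo, {\em Traceless $SU(2)$ representations of 2-stranded tangles}, arXiv:1305.6042.

\bibitem{HHK} M. Hedden, C. Herald, P. Kirk, {\em The pillowcase and perturbations of traceless representations of knot groups}, Geom. Topol. 18 (2014), 211--287.

\bibitem{Lin} X.-S. Lin, {\em A knot invariant via representation spaces}, J. Differential Geom. 35 (1992), 337--357.

\bibitem{Montesinos} J. Montesinos, {\em Surgery on links and double branched covers of $S^3$}, in: Knots, groups, and 3-manifolds, Ann. of Math. Studies 84 (1975), 227--259.

\bibitem{Motegi} K. Motegi, {\em Haken manifolds and representations of their fundamental groups in $SL(2,\C)$}, Topology Appl. 29 (1988), 207--212.

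\bibitem{NY} F. Nagasato, Y. Yamaguchi, {\em On the geometry of the slice of trace-free $SL_2(\C)$-characters of a knot group}, Math. Ann. 354 (2012), 967--1002.

\bibitem{Serre} J.-P. Serre, {\em Trees}, Springer (1980).

\bibitem{SZ} S. Sivek, R. Zentner, {\em Surgery obstructions and character varieties}, arXiv:1912.01866.

\bibitem{Smith} K. Smith, {\em Perturbed traceless $SU(2)$ character varieties of tangle sums}, arXiv:2412.06066.

\bibitem{Z} R. Zentner, {\em A class of knots with simple $SU(2)$-representations}, Selecta Math. (N.S.) 23 (2017), 2219--2242, arXiv:1501.02504.

\end{thebibliography}
\end{document}
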